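\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\def\xfrom{\xleftarrow}
\def\id{{\rm id}}
\def\action{\curvearrowright}

\begin{document}

\title{\bf A homotopy formula for the cohomology\\ of differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of del Hoyo, Ortiz and Studzinski, the cohomology of a Lie groupoid with coefficients in a representation up to homotopy is invariant under Morita equivalence. We give a short proof directly from the definitions. On the cochains of a hypercover, inserting an averaged vertex defines an operator whose anticommutator with the differential is a sum of commuting projections. The kernel of this sum is the complex of the base, and the other eigenspaces are contractible. The same formula extends the theorem to higher Lie groupoids, answering a question of those authors.
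\end{abstract}

\tableofcontents

\section{Introduction}

A {\bf differentiable stack} can be presented by many {\bf Lie groupoids}, and any two presentations are connected by {\bf hypercovers} $\phi:G'\to G$, the fully faithful morphisms that are surjective submersions on objects. An invariant of Lie groupoids belongs to the stack, or is a {\bf Morita invariant}, when hypercovers leave it unchanged. M. Crainic showed that the {\bf differentiable cohomology} $H(G,E)$ with coefficients in an ordinary representation has this property, by means of the double complex of a bi-bundle \cite[Thm 1]{crainic}.

The adjoint representation of a Lie groupoid calls for more flexible coefficients, the {\bf representations up to homotopy} of C. Arias Abad and M. Crainic \cite{ac}. Here $E$ is a bounded complex of vector bundles, and the action respects composition only up to coherent homotopies. Morita invariance of the resulting cohomology was proven for 2-term complexes by M. del Hoyo and C. Ortiz \cite{dho}, and in general by del Hoyo, Ortiz and F. Studzinski \cite{dhos}, following the thesis \cite{studzinski}. Their proof replaces $E$ by a simplicial vector bundle, the semi-direct product $G\ltimes E^*$ of \cite{dht}, and has three steps:
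\begin{enumerate}[a)]
\item the $E$-valued cochains are identified with the projectable cochains on $G\ltimes E^*$;
\item projectable and linear cochains are shown to have the same cohomology, by iterating a regularization map at each stage of a filtration;
\item linear cohomology is shown to be invariant, by proving descent for higher Lie groupoids through coskeleta, fiber integration and path spaces.
\end{enumerate}

This paper gives a proof that takes place entirely in the complex $C=C(G',\phi^*E)$, with its differential $D$, and uses no earlier invariance theorem. A $p$-simplex of $G'$ is a $p$-simplex $g$ of $G$ together with lifts $x_0,\dots,x_p$ of its vertices, so a cochain is a function $c(g;x_0,\dots,x_p)$. A partition of unity on $G_0$ lets us average over the lifts of a vertex. Let $P_k$ be the operator that averages out $x_k$, and let $N=\sum_k(\id-P_k)$. Let $h_k$ be the operator that repeats the $k$-th vertex of $g$ and averages over the lifts of the new copy, and let $H=\pm\sum_k(-1)^kh_k$. We prove two facts:
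\begin{enumerate}[a')]
\item $N$ is diagonalizable with eigenvalues in $\{0,1,2,\dots\}$, and $\phi^*$ maps $C(G,E)$ isomorphically onto its kernel (Proposition \ref{prop:eigenspaces});
\item $DH+HD=N$ (Proposition \ref{prop:formula}).
\end{enumerate}
The first holds because the $P_k$ are commuting projections, and the second comes from the simplicial identities between faces and degeneracies. Together they give \cite[Thm 1.3]{dhos}:

\begin{theorem}\label{thm:main}
Let $\phi:G'\to G$ be a hypercover of Lie groupoids. For every representation up to homotopy $G\action E$, the map $\phi^*:H(G,E)\to H(G',\phi^*E)$ is an isomorphism.
\end{theorem}

\begin{proof}
By b') we have $DN=DHD=ND$, so the eigenspaces $C_\lambda=\ker(N-\lambda)$ are subcomplexes. By a') we have $C=\bigoplus_{\lambda\geq0}C_\lambda$, and $\phi^*:C(G,E)\to C_0$ is an isomorphism of complexes. Write $\pi_\lambda:C\to C_\lambda$ for the projection, which is a chain map. If $\lambda>0$ and $c\in C_\lambda$ is a cocycle, then $\lambda c=\pi_\lambda DHc=D(\pi_\lambda Hc)$. Hence $C_\lambda$ is acyclic for every $\lambda>0$.
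\end{proof}

Several ingredients have earlier sources. Averaging along the fibers of a cover is the usual tool for cohomological descent, see \cite[\S6]{dhos}, where the higher case is credited to E. Getzler. Explicit integration and homotopy operators for pullback groupoids were recently given by O. Brahic, with applications to VB-groupoids and ordinary representations \cite[Thm 5.2.2, \S7.5]{brahic}. We have seen only part of that preprint, and we claim no novelty for the use of an explicit homotopy. For a pair groupoid with trivial coefficients, our $H$ agrees, up to sign and one summand, with the codifferential in the Hodge theory of Bartholdi, Schick, Smale and Smale, who also compute its Laplacian on alternating cochains \cite[\S\S2--3]{bsss}. The joint eigenspaces of the $P_k$ form the Hoeffding or Efron--Stein decomposition of probability theory \cite{hoeffding,es}. The final step above imitates the proof of the polynomial Poincar\'e Lemma by the Euler vector field. The point of this paper is the identity b'): the representation does not appear on its right-hand side, so the higher homotopies require no further argument.

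Two questions are raised at the end of the introduction of \cite{dhos}. One is the Morita invariance of the derived category, which we do not treat. The other is whether Theorem \ref{thm:main} holds for higher Lie groupoids, where the inversion used in a) and b) is not available. Our proof never inverts an arrow, and Theorem \ref{thm:higher} gives a positive answer.

\medskip

{\bf Organization.}
Section 2 recalls the definitions involved in the statement. Section 3 introduces the averages and proves a'). Section 4 proves b'), which completes the proof of Theorem \ref{thm:main}. Section 5, on which the rest does not depend, treats higher Lie groupoids.

\section{Hypercovers and representations up to homotopy}

We fix here our notation for nerves, cochains and pullbacks. The material is standard. Representations up to homotopy come from \cite{ac}, and our signs are those of \cite[\S3]{dhos}.

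\medskip

The {\bf nerve} of a Lie groupoid $G$ consists of the manifolds $G_p$ of chains of composable arrows
$$g=(v_p\xfrom{g_p}\cdots\xfrom{g_2}v_1\xfrom{g_1}v_0).$$
We call $v_0,\dots,v_p$ the {\bf vertices} of $g$, and put $s(g)=v_0$ and $t(g)=v_p$. The {\bf face} $d_r$ removes $v_r$, and the {\bf degeneracy} $s_k$ repeats $v_k$ by inserting a unit. We write $g\iota_q$ and $g\tau_q$ for the subchains on the vertices $v_0,\dots,v_q$ and $v_{p-q},\dots,v_p$, respectively.

Let $E=\bigoplus_{i\in\Z}E_i$ be a bounded graded vector bundle over $G_0$. A {\bf representation up to homotopy} $R:G\action E$ consists of linear maps $R_m^g:E^{s(g)}_i\to E^{t(g)}_{i+m-1}$, for $m\geq0$, which depend smoothly on $g\in G_m$ and satisfy:
\begin{enumerate}[(RH1)]
\item if $g\in G_m$ is degenerate, then $R_m^g=\id$ for $m=1$, and $R_m^g=0$ for $m\geq2$;
\item $\sum_{r=1}^{m-1}(-1)^rR_{m-1}^{d_rg}=\sum_{r=0}^m(-1)^rR_{m-r}^{g\tau_{m-r}}R_r^{g\iota_r}$ for all $g\in G_m$.
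\end{enumerate}

A {\bf cochain} of bidegree $(p,j)$, and total degree $p+j$, is an element of $C^{p,j}(G,E)=\Gamma(G_p,t^*E_{-j})$. For such a cochain $c$, put
$$bc=\sum_{r=0}^p(-1)^rd_r^*c,\qquad (\hat R_mc)(g)=R_m^{g\tau_m}c(g\iota_p)\quad (g\in G_{p+m}).$$
Note that $b$ omits the face $d_{p+1}$, the only one that changes the target. The {\bf differential} on $C(G,E)=\bigoplus_{p,j}C^{p,j}(G,E)$ is
\begin{equation}\label{eq:D}
Dc=(-1)^j\sum_{m\geq0}\hat R_mc-(-1)^{p+j}\,bc.
\end{equation}
The sum is finite because $E$ is bounded, and (RH2) expresses that $D^2=0$. The {\bf cohomology} $H(G,E)$ is by definition the cohomology of $D$.

A morphism $\phi:G'\to G$ is a {\bf hypercover} if $\phi_0:G'_0\to G_0$ is a surjective submersion and the natural map $G'_1\to G_1\times_{G_0\times G_0}(G'_0\times G'_0)$ is a diffeomorphism. Then
$$G'_p=\{(g;x_0,\dots,x_p)\ :\ g\in G_p,\ x_k\in G_0',\ \phi_0(x_k)=v_k\},$$
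and the projection $G'_p\to G_p$ is a surjective submersion. The {\bf pullback} representation $G'\action\phi^*E$ lets $(g;x_0,\dots,x_m)$ act by $R_m^g$, and $\phi^*:C(G,E)\to C(G',\phi^*E)$ is a chain map.

From now on we fix $\phi$ and $R$, and abbreviate $C^{p,j}=C^{p,j}(G',\phi^*E)$. A cochain $c\in C^{p,j}$ has values $c(g;x_0,\dots,x_p)\in E_{-j}^{t(g)}$, in a vector space that does not depend on the $x_k$. The operators in \eqref{eq:D} are given by
\begin{align*}
(d_r^*c)(g;x_0,\dots,x_{p+1})&=c(d_rg;x_0,\dots,x_{r-1},x_{r+1},\dots,x_{p+1}),\\
(\hat R_mc)(g;x_0,\dots,x_{p+m})&=R_m^{g\tau_m}\,c(g\iota_p;x_0,\dots,x_p).
\end{align*}

\section{Averaging over the vertices}

In this section we sort the cochains according to the number of lifts on which they depend. The outcome is Proposition \ref{prop:eigenspaces}, the point a') of the introduction.

\medskip

Since $\phi_0$ is a surjective submersion, it has local sections $\sigma_a:U_a\to G'_0$ whose domains cover $G_0$. Choose a locally finite partition of unity $(\rho_a)$ subordinate to $(U_a)$. The {\bf average} of a vector-valued function $f$ on the fiber $\phi_0^{-1}(v)$ is the finite sum
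$$\int_v f(z)\,dz=\sum_{a:\,\rho_a(v)\neq0}\rho_a(v)\,f(\sigma_a(v)).$$
It commutes with linear maps, and the average of a constant is that constant.

\begin{definition}
For $0\leq k\leq p$, the {\bf $k$-th average} $P_k:C^{p,j}\to C^{p,j}$ is
$$(P_kc)(g;x_0,\dots,x_p)=\int_{v_k}c(g;x_0,\dots,x_{k-1},z,x_{k+1},\dots,x_p)\,dz.$$
The {\bf number operator} on $C^{p,j}$ is $N=\sum_{k=0}^p(\id-P_k)$.
\end{definition}

The cochain $P_kc$ is smooth. Indeed, its $a$-th summand is smooth where $v_k\in U_a$ and extends smoothly by zero, and the sum is locally finite.

\begin{proposition}\label{prop:eigenspaces}
We have $C^{p,j}=\bigoplus_{\lambda=0}^{p+1}\ker(N-\lambda)$, and $\phi^*$ is an isomorphism from $C^{p,j}(G,E)$ onto the summand $\ker N$.
\end{proposition}

\begin{proof}
The operator $P_k$ is a projection onto the cochains that do not depend on $x_k$. These projections commute, for they are finite sums in different variables, with points and weights determined by $g$. Expanding $\id=\prod_k\big(P_k+(\id-P_k)\big)$, we split $C^{p,j}$ into summands indexed by the subsets $S\subset\{0,\dots,p\}$, on which $P_k=0$ for $k\in S$ and $P_k=\id$ for $k\notin S$. On such a summand $N$ is multiplication by $|S|$. In particular, $\ker N$ consists of the cochains that depend on $g$ alone. Since $G'_p\to G_p$ is a surjective submersion, each of them is the pullback of a unique smooth cochain on $G$.
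\end{proof}

\section{The homotopy formula}

We now show that the number operator is homotopic to zero. This is Proposition \ref{prop:formula}, the point b') of the introduction. The homotopy is an alternating sum of degeneracies, in which the lift of the repeated vertex is averaged.

\medskip

\begin{definition}
For $0\leq k<p$, the {\bf $k$-th insertion} $h_k:C^{p,j}\to C^{p-1,j}$ is
$$(h_kc)(g;x_0,\dots,x_{p-1})=\int_{v_k}c(s_kg;x_0,\dots,x_k,z,x_{k+1},\dots,x_{p-1})\,dz.$$
On $C^{p,j}$ we put $h=\sum_{k=0}^{p-1}(-1)^kh_k$ and $H=(-1)^{p+j-1}h$. Both are zero when $p=0$.
\end{definition}

The cochain $h_kc$ takes values in the correct fiber because $t(s_kg)=t(g)$, and it is smooth for the same reason as $P_kc$. The next lemma moves $h_k$ past each term of the differential.

\begin{lemma}\label{lemma:identities}
The following identities hold on $C^{p,j}$, the first for $0\leq k,r\leq p$, and the second for $m\geq0$ and $0\leq k<p+m$:
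$$h_kd_r^*=\begin{cases}
d_r^*h_{k-1} & r<k\\
P_k & r=k\\
\id & r=k+1\\
d_{r-1}^*h_k & r>k+1
\end{cases}
\qquad\qquad
h_k\hat R_m=\begin{cases}
\hat R_mh_k & k<p\\
\id & k=p,\ m=1\\
0 & k\geq p,\ m\geq2.
\end{cases}$$
\end{lemma}

\begin{proof}
Write $\ell=(x_0,\dots,x_k,z,x_{k+1},\dots)$ and number its entries from $0$, so that $z$ is in position $k+1$.

The value of $h_kd_r^*c$ is the average over $z$ of $c(d_rs_kg;\ell')$, where $\ell'$ is $\ell$ without the entry in position $r$. If $r=k$, then $d_rs_kg=g$ and $z$ has taken the place of $x_k$, so we get $P_kc$. If $r=k+1$, then $d_rs_kg=g$ and $z$ is deleted, so we get $c$. If $r<k$, then $d_rs_kg=s_{k-1}d_rg$ and the deleted entry is $x_r$, so we get $d_r^*h_{k-1}c$. If $r>k+1$, then $d_rs_kg=s_kd_{r-1}g$ and the deleted entry is $x_{r-1}$, so we get $d_{r-1}^*h_kc$.

The value of $h_k\hat R_mc$ is the average over $z$ of
$$R_m^{(s_kg)\tau_m}\,c\big((s_kg)\iota_p;\ell_0,\dots,\ell_p\big),\qquad g\in G_{p+m-1}.$$
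If $k<p$, the new unit is among the arguments of $c$: we have $(s_kg)\iota_p=s_k(g\iota_{p-1})$ and $(s_kg)\tau_m=g\tau_m$. Taking the linear map $R_m^{g\tau_m}$ out of the average gives $\hat R_mh_kc$. If $k\geq p$, the new unit is among the arguments of $R_m$: the chain $(s_kg)\tau_m$ is degenerate, and the other factor is $c(g\iota_p;x_0,\dots,x_p)$, which does not involve $z$. By (RH1), we get $c$ if $m=1$ and $0$ if $m\geq2$.
\end{proof}

\begin{proposition}\label{prop:formula}
We have $DH+HD=N$.
\end{proposition}

\begin{proof}
We work on $C^{p,j}$ and put $n=p+j$. Apply Lemma \ref{lemma:identities} to $hb=\sum_{k,r=0}^p(-1)^{k+r}h_kd_r^*$. The terms with $r=k$ add up to $\sum_{k=0}^pP_k$, and the $p$ terms with $r=k+1$ add up to $-p\,\id$. The remaining terms cancel against
$$bh=\sum_{r',k'=0}^{p-1}(-1)^{r'+k'}d_{r'}^*h_{k'}.$$
Indeed, those with $r<k$ are the negatives of the terms with $r'\leq k'$, via $(r',k')=(r,k-1)$, and those with $r>k+1$ are the negatives of the terms with $r'>k'$, via $(r',k')=(r-1,k)$. Hence
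$$hb+bh=\sum_{k=0}^pP_k-p\,\id=\id-N.$$
By the second identity of the lemma, only the term $k=p$, $m=1$ survives in
$$\sum_{m\geq0}(h\hat R_m-\hat R_mh)=(-1)^p\,\id.$$
Since $h$ preserves $j$ and lowers $p$ by one, formula \eqref{eq:D} gives
\begin{align*}
hD-Dh&=(-1)^j\sum_{m\geq0}(h\hat R_m-\hat R_mh)-(-1)^n(hb+bh)\\
&=(-1)^n\,\id-(-1)^n(\id-N)=(-1)^nN.
\end{align*}
Finally, $HD+DH=(-1)^n(hD-Dh)$ by the choice of sign in $H$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}
Let $E=E_0$ be an ordinary representation and let $c\in C^{0,0}$. Then $(Dc)(g;x_0,x_1)=R_1^gc(x_0)-c(x_1)$. Taking for $g$ the unit at $v=\phi_0(x_0)$ and averaging over $x_1$, we find $(HDc)(x_0)=c(x_0)-\int_vc(z)\,dz$. So in degree zero the formula says that an invariant section equals its average, and therefore descends to $G_0$.
\end{example}

\begin{remark}
The only partition of unity in the proof lives on $G_0$. Thus Theorem \ref{thm:main} also holds under the common convention that the manifolds of arrows need not be Hausdorff.
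\end{remark}

\section{Hypercovers of higher Lie groupoids}

This last section extends the argument to simplicial manifolds, and so to higher Lie groupoids. The result is Theorem \ref{thm:higher}, whose case of trivial coefficients is the descent theorem of \cite[\S6]{dhos}. The lift of a simplex is no longer determined by the lifts of its vertices, so we average over the lifts of all the faces containing a given vertex, one face at a time. Manifolds are here Hausdorff and second countable.

\medskip

Let $\phi:X\to Y$ be a map of simplicial manifolds, and regard $y\in Y_p$ as a map $\Delta^p\to Y$. Given a subcomplex $K\subset\Delta^p$, possibly empty, a {\bf lift} of $y$ over $K$ is a simplicial map $\xi:K\to X$ with $\phi\xi=y|_K$. The {\bf relative matching space} $M_q$ is the set of pairs formed by some $y\in Y_q$ and a lift of it over $\partial\Delta^q$, so $M_0=Y_0$. The map $\phi$ is a {\bf hypercover} if $M_q$ is an embedded submanifold of $Y_q\times(X_{q-1})^{q+1}$ for $q>0$, and the natural map $X_q\to M_q$ is a surjective submersion for $q\geq0$.

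The definitions of a representation up to homotopy, its complex and its pullback only involve faces and degeneracies, so they apply without change to simplicial manifolds. We fix a hypercover $\phi$ and a representation up to homotopy $Y\action E$, and now write $C^{p,j}=C^{p,j}(X,\phi^*E)$.

For each map $X_q\to M_q$, choose local sections $\sigma_a$ over open sets $U_a$, and a partition of unity $\rho_a$, as in Section 3. They define a finitely supported probability measure on each fiber. Write $w(u)$ for the mass of $u\in X_q$ in its fiber.

\begin{definition}
Let $K\subset L\subset\Delta^p$ be subcomplexes, and let $\xi$ be a lift of $y\in Y_p$ over $K$. The {\bf random extension} of $\xi$ to $L$ is obtained by lifting the faces of $L$ not in $K$ one at a time, each after all of its proper faces. At the turn of a $q$-dimensional face $\alpha$, the simplex $y|_\alpha$ and the lift over $\partial\alpha$ form a point of $M_q$, and the lift of $\alpha$ is drawn from the measure on the fiber over that point.
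\end{definition}

There are finitely many outcomes. An extension $\eta:L\to X$ occurs with probability $\prod_\alpha w(\eta|_\alpha)$, the product running over the faces of $L$ not in $K$. So the distribution does not depend on the order chosen.

\begin{lemma}\label{lemma:extension}
Let $\xi$ be a lift of $y\in Y_p$ over $K$, and let $\tilde\xi\in X_p$ be its random extension to $\Delta^p$.
\begin{enumerate}[a)]
\item For every subcomplex $L\subset\Delta^p$, the restriction $\tilde\xi|_L$ is distributed as the random extension of $\xi|_{K\cap L}$ to $L$.
\item Let $c\in C^{p,j}$. If $y$ and the simplices of $\xi$ depend smoothly on a point of a manifold $S$, then so does the expected value of $c(\tilde\xi)\in E_{-j}^{t(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), lift first the missing faces that lie in $L$. Their proper faces also lie in $L$, so these steps are exactly those defining the random extension of $\xi|_{K\cap L}$ to $L$. The later steps do not change the restriction to $L$.

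For b), use induction on the number of faces not in $K$, the case $K=\Delta^p$ being clear. The first face $\alpha$ to be lifted gives a smooth map $f:S\to M_q$. The expected value is the locally finite sum $\sum_a(\rho_a\circ f)\,e_a$, where $e_a$ is defined on $f^{-1}(U_a)$ as the expected value once $\alpha$ has been lifted by $\sigma_a\circ f$. Each $e_a$ is smooth by induction.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $\phi:X\to Y$ be a hypercover of simplicial manifolds. For every representation up to homotopy $Y\action E$, the map $\phi^*:H(Y,E)\to H(X,\phi^*E)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $c\in C^{p,j}$. For $x\in X_p$ and $K\subset\Delta^p$, regard $x|_K$ as a lift of $\phi(x)$, and let $(P_Kc)(x)$ be the expected value of $c$ on its random extension to $\Delta^p$. Write $P_k$ for $P_K$ when $K$ is the facet opposite to the vertex $k$, which is empty if $p=0$. For $x\in X_{p-1}$ and $0\leq k<p$, regard $x$ as a lift of $s_k\phi(x)$ over the facet opposite to $k+1$, and let $(h_kc)(x)$ be the expected value of $c$ on its random extension $\tilde x\in X_p$. These cochains are smooth by Lemma \ref{lemma:extension} b). Define $N$, $h$ and $H$ as before. It suffices to recover Proposition \ref{prop:eigenspaces} and Lemma \ref{lemma:identities}, since Proposition \ref{prop:formula} and Theorem \ref{thm:main} were deduced formally from them.

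We start with Proposition \ref{prop:eigenspaces}. The value $(P_KP_Lc)(x)$ is computed by extending $x|_K$ at random, restricting to $L$, and extending again. By Lemma \ref{lemma:extension} a), this amounts to extending $x|_{K\cap L}$ first to $L$ and then to $\Delta^p$, so $P_KP_L=P_{K\cap L}$. Hence $P_0,\dots,P_p$ are commuting projections with product $P_\emptyset$. As before, $N$ is diagonalizable with eigenvalues in $\{0,\dots,p+1\}$, and its kernel is the image of $P_\emptyset$. This image is $\phi^*C^{p,j}(Y,E)$, because $P_\emptyset$ fixes pullbacks, and $P_\emptyset c$ is a pullback by Lemma \ref{lemma:extension} b) with $S=Y_p$. Moreover $\phi^*$ is injective, since extending the empty lift shows that $X_p\to Y_p$ is onto.

We turn to Lemma \ref{lemma:identities}. Write $y=\phi(x)$, so that $\tilde x$ is the random lift of $s_ky$ with prescribed facet $d_{k+1}\tilde x=x$. For $x\in X_p$, the value $(h_kd_r^*c)(x)$ is the expected value of $c(d_r\tilde x)$, which is $c(x)$ if $r=k+1$. For the other $r$, Lemma \ref{lemma:extension} a) and the simplicial identities show that $d_r\tilde x$ is the random lift
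\begin{itemize}
\item of $s_{k-1}d_ry$, with $d_rx$ prescribed opposite to the vertex $k$, if $r<k$;
\item of $y$, with the facet of $x$ opposite to the vertex $k$ prescribed, if $r=k$;
\item of $s_kd_{r-1}y$, with $d_{r-1}x$ prescribed opposite to the vertex $k+1$, if $r>k+1$.
\end{itemize}
The expected values are $(h_{k-1}c)(d_rx)$, $(P_kc)(x)$ and $(h_kc)(d_{r-1}x)$, which proves the first identity.

For $x\in X_{p+m-1}$, the value $(h_k\hat R_mc)(x)$ is $R_m^{(s_ky)\tau_m}$ applied to the expected value of $c(\tilde x\iota_p)$. If $k<p$, then $(s_ky)\tau_m=y\tau_m$, and by Lemma \ref{lemma:extension} a) the simplex $\tilde x\iota_p$ is the random lift of $s_k(y\iota_{p-1})$ with $x\iota_{p-1}$ prescribed opposite to the vertex $k+1$. We get $(\hat R_mh_kc)(x)$. If $k\geq p$, then $\tilde x\iota_p=x\iota_p$ and $(s_ky)\tau_m$ is degenerate, so by (RH1) we get $c(x)$ for $m=1$ and $0$ for $m\geq2$. This proves the second identity.
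\end{proof}

\end{document}
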